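# Three variables decide local tabularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapirovsky and Sliusarev gave semantic, axiomatic and finite-variable criteria for local tabularity of a product of two locally tabular modal logics. We give criteria of all three kinds for every normal modal logic with finitely many modalities, and hence for every extension of every product. A logic is locally tabular if and only if its three-variable fragment is finite, if and only if its canonical frame omits one of an explicit sequence of finite patterns. The number three is optimal, even for one modality. It follows that every non-locally tabular logic has a prelocally tabular extension. We also obtain a Sahlqvist criterion for all extensions of products of any number of transitive logics of finite height.

## 1. Introduction

A *logic* is a normal modal logic with modalities $\Diamond_a$, $a\in\Omega$, where $\Omega$ is a fixed finite set. It is *$k$-finite* if there are only finitely many pairwise nonequivalent formulas in $k$ variables. It is *locally tabular* if it is $k$-finite for all $k$. A maximal non-locally tabular logic is *prelocally tabular*.

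### Previous results

Above K4, local tabularity is equivalent to finite height and to 1-finiteness (Segerberg [6], Maksimova [7]). Shapirovsky and Shehtman [3] described local tabularity by refinements of arbitrary finite partitions of frames, and introduced the necessary *reducible path property*. The finite height criterion is extended to further families in [3, 5].

The main theorem of Shapirovsky and Sliusarev [1] concerns nonempty classes of frames $\mathcal F,\mathcal G$ whose logics are locally tabular. It says that local tabularity of $\mathrm{Log}(\mathcal F\times\mathcal G)$ is equivalent to each of the following: bounded clusters in one factor, a product form of the reducible path property, and 1-finiteness.

For *extensions* of products, the strongest results I know are in their sequel [2], which builds on N. Bezhanishvili's work on $\mathrm{S5}^2$ [8]. It gives an axiomatic criterion above the logic of products of two preorders with Noetherian skeletons. It also shows that every non-locally tabular extension of $\mathrm{S4}[h]\times\mathrm{S4}[l]$ lies in one of four prelocally tabular logics. Here $[h]$ adds the axiom of height at most $h$.

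Three general questions remained open.

* Is there an axiomatic criterion for all logics? None was known even above $\mathrm{S4}\times\mathrm{S5}$, or for one symmetric relation [1, 2].
* Shapirovsky [4] found a 1-finite logic that is not locally tabular. He asked whether 2-finiteness suffices, or at least $k$-finiteness for some fixed $k$.
* Is every non-locally tabular logic contained in a prelocally tabular one [9, Problem 12.1]? This is conjectured above $\mathrm{S4}\times\mathrm{S5}$ in [1].

### New results

In a frame $F=(X,(R_a)_{a\in\Omega})$ put $\rho(u,v)=\{a: uR_av\}$. A point $u$ *splits* a pair $(v,v')$ if $\rho(u,v)\ne\rho(u,v')$.

A *splitting tree of depth $d$* is a family of points $z_\eta$, not necessarily distinct, indexed by the binary words of length at most $d$, such that whenever $|\eta|<d$:

* $z_\eta$ splits $(z_{\eta0},z_{\eta1})$;
* no $z_\nu$, with $\nu$ a proper prefix of $\eta$, splits $(z_{\eta0},z_{\eta1})$.

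Let $T_0$ be the set of the eight conjunctions $\pm p_1\wedge\pm p_2\wedge\pm p_3$. Let $T_{n+1}$ consist of all formulas $\tau\wedge\bigwedge_{a\in\Omega,\sigma\in T_n}\pm\Diamond_a\sigma$ with $\tau\in T_n$. Write $\Diamond\varphi=\bigvee_a\Diamond_a\varphi$ and $\Diamond^{\le n}\varphi=\bigvee_{i\le n}\Diamond^i\varphi$, with dual $\Box^{\le n}$. Put
$$\lambda_n=(\Diamond^{n+1}p_1\to\Diamond^{\le n}p_1)\wedge\bigwedge_{\tau,\sigma\in T_n,\ a\in\Omega}\big(\Diamond^{\le n}(\tau\wedge\Diamond_a\sigma)\to\Box^{\le n}(\tau\to\Diamond_a\sigma)\big).$$

**Theorem A.** For every logic $L$, Kripke complete or not, the following are equivalent.

1. $L$ is locally tabular.
2. $L$ is 3-finite.
3. $\lambda_n\in L$ for some $n$.
4. The splitting trees in the canonical frame $F_L$ have bounded depth.

If $L=\mathrm{Log}\,\mathcal F$, these are also equivalent to:

5. There is a common bound on the depth of splitting trees in the members of $\mathcal F$.

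**Corollary B.** Every non-locally tabular logic is contained in a prelocally tabular logic. Every locally tabular logic contains a finitely axiomatizable locally tabular logic.

For products of transitive logics the axioms can be made much simpler. Let $\mathrm{LP}_m$ be the set of all formulas
$$p_0\wedge\Diamond_{a_1}(p_1\wedge\Diamond_{a_2}(\cdots\wedge\Diamond_{a_m}p_m))\ \to\bigvee_{s<t,\ a_s=a_t}\Diamond_{a_1}\cdots\Diamond_{a_{s-1}}(p_{s-1}\wedge\Diamond_{a_s}p_t)$$
with $a_1,\dots,a_m\in\Omega$. These are labelled versions of the reducible path formulas of [1].

**Theorem C.** Let $n,h\ge1$. Let $L$ extend the $n$-dimensional product $\mathrm{K4}[h]\times\dots\times\mathrm{K4}[h]$, or the fusion of $n$ copies of S5. Then $L$ is locally tabular iff $\mathrm{LP}_m\subseteq L$ for some $m$.

In particular, this describes the locally finite varieties of diagonal-free cylindric algebras in every finite dimension.

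**Theorem D.** There is a unimodal 2-finite logic that is not locally tabular.

Theorem A thus removes both restrictions in the main theorem of [1]: the product form and the hypothesis on the factors. Three variables replace one, and this is unavoidable even for products, since the frames of Theorem D can be multiplied by a reflexive point.

The two obstructions in Section 2 are directed analogues of Mählmann's obstructions to bounded shrub-depth [11]. The iteration in Section 5 is inspired by the Flipper game [12]. No results of those papers are used.

## 2. Templates and tame frames

All constants may depend on $\Omega$. For $Z\subseteq X$ write $\Diamond_aZ=R_a^{-1}[Z]$.

A *template* is a finite set $I$ of *nodes* with three maps $c_<,c_=,c_>:I\times I\to\mathcal P(\Omega)$. An *array* for it in $F$, over a finite set $Q\subseteq\mathbb Q$, is a map $x:I\times Q\to X$ such that
$$\rho(x(i,p),x(j,q))=c_*(i,j)\quad\text{whenever } p*q,\qquad *\in\{<,=,>\}.$$
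The template *occurs* in $F$ if it has an array over every finite $Q$. Occurrence is preserved by deleting nodes and by interchanging $c_<$ and $c_>$.

Draw an *arrow* $i\to j$ if $c_<(i,j),c_=(i,j),c_>(i,j)$ are not all equal. Loops are allowed. The arrow is *ordered* if $c_<(i,j)\ne c_>(i,j)$. A node *reaches* another if there is a directed path, possibly empty, from the first to the second.

The following facts are immediate and will be used throughout. Let $q<q'$ and $W=(x(j,q),x(j,q'))$.

* If $i\to j$ is ordered and $q<p<q'$, then $x(i,p)$ splits $W$.
* If $i\to j$ is unordered and $p\in\{q,q'\}$, then $x(i,p)$ splits $W$.
* If there is no arrow $i\to j$, or if $p\notin[q,q']$, then $x(i,p)$ does not split $W$.

Call $F$ *tame* if the following hold.

**(T1)** There is $\ell$ such that, in every occurring template, if $i$ reaches $j$ then it does so by a path of length at most $\ell$.

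**(T2)** No occurring template has a closed walk containing an ordered arrow.

We shall prove
$$\text{3-finite}\Rightarrow\text{tame}\Rightarrow\text{bounded splitting trees}\Rightarrow\text{locally tabular}.$$

We also need a rank. For an equivalence $E$ on $X$, an *$E$-tree* is a splitting tree in which siblings are $E$-equivalent. Let $\mathrm{rk}(u,E)$ be the supremum of the depths of $E$-trees with root $u$. Refining $E$ cannot increase the rank.

Let $E_u$ consist of the pairs in $E$ not split by $u$. It has at most $2^{|\Omega|}$ times as many classes as $E$. By definition,
$$\mathrm{rk}(u,E)\ge n+1\iff u\text{ splits some }(v,v')\in E\text{ with }\mathrm{rk}(v,E_u),\ \mathrm{rk}(v',E_u)\ge n.\tag{1}$$

## 3. Bounded splitting trees give local tabularity

**Proposition 3.1.** For all $d,k$ there is a bound on the number of bisimilarity classes of any $k$-variable model whose frame has no splitting tree of depth $d$. Hence the logic of any class of such frames is locally tabular.

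*Proof.* Let $(\bar X,(\bar R_a))$ be the quotient model by bisimilarity, and write $u\mapsto\bar u$, $Z\mapsto\bar Z$ for the quotient map. Distinct points of $\bar X$ are not bisimilar.

For an equivalence $E$ on $X$, call $\Lambda\subseteq\bar X$ *$E$-closed* if for all $\tau\in\Lambda$ and $a\in\Omega$ there is a union $Z$ of $E$-classes with
$$\bar R_a(\tau)\setminus\Lambda=\bar Z\setminus\Lambda.$$
Unions of $E$-closed sets are $E$-closed.

*Claim 1. If $E$ has at most $e$ classes, the number of $E$-closed sets of size at most $b$ is bounded in terms of $b,e,k$.*

Enumerate each such set as $(\tau_1,\dots,\tau_m)$. Record the valuation and the relations on it, which $\tau_j$ lie in $\bar Q$ for each $E$-class $Q$, and a witness $Z$ for each $\tau_j$ and $a$. There are boundedly many records.

If there are too many sets, Ramsey's theorem gives three of them, $(\tau_j),(\tau'_j),(\tau''_j)$, with the same record and with the same pattern of equalities between an earlier and a later tuple. If $\tau_i=\tau'_j$, then $\tau_i=\tau''_j$ and $\tau'_i=\tau''_j$. So $\tau'_i=\tau'_j$, and $i=j$.

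Hence there is an involution $\pi$ of $\bar X$ that exchanges each $\tau_j$ with $\tau'_j$ and fixes all other points. It preserves the valuation and every $\bar Q$. Treating successors inside and outside the enumerated set separately, we get $\pi[\bar R_a(\tau_j)]=\bar R_a(\tau'_j)$. So the union of the identity and the graph of $\pi$ is a bisimulation. Thus $\pi$ is the identity and the two sets coincide, a contradiction.

*Claim 2. If $E$ has at most $e$ classes, then $\{\bar u:\mathrm{rk}(u,E)<n\}$ is contained in an $E$-closed set of size bounded in terms of $n,e,k$.*

We use induction on $n$. For $n=0$ take the empty set. For the step, let $\mathrm{rk}(u,E)\le n$, and let $\Lambda_u$ be the $E_u$-closed set given by the claim for $n$ and $E_u$.

Every point of $H=\{v:\bar v\notin\Lambda_u\}$ has rank at least $n$ relative to $E_u$. By (1), $E$ and $E_u$ agree on $H$. Since $\bar Z\setminus\Lambda_u=\overline{Z\cap H}$ for every $Z$, the set $\Lambda_u$ is $E$-closed. Each $R_a(u)$ is a union of $E_u$-classes, so $\Lambda_u\cup\{\bar u\}$ is $E$-closed too. These sets have bounded size. By Claim 1, so does their union over all such $u$. This proves Claim 2.

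Taking $E=X\times X$ and $n=d$ bounds $|\bar X|$. There are then only finitely many quotient models up to isomorphism, and truth in them determines a $k$-variable formula up to equivalence. ∎

## 4. Three variables give tameness

A general frame $(F,\mathcal A)$ is *refined* if $\mathcal A$ separates points and, whenever $uR_av$ fails, some $Z\in\mathcal A$ satisfies $v\in Z$ and $u\notin\Diamond_aZ$. A Kripke frame with its full powerset is refined. So is a canonical frame with its definable sets.

**Proposition 4.1.** If a refined frame $(F,\mathcal A)$ validates a 3-finite logic, then $F$ is tame.

**Lemma 4.2.** Let $Y\subseteq X$ be finite, with a strict partial order $\prec$. There are pairwise disjoint sets $\hat y\in\mathcal A$, with $y\in\hat y$, such that for $y,z\in Y$:

* if $yR_az$ fails, then $\hat y\cap\Diamond_a\hat z=\varnothing$;
* if $yR_az$ and $z\prec y$, then $\hat y\subseteq\Diamond_a\hat z$.

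*Proof.* Refinedness and finite intersections give disjoint sets with the first property. This property survives shrinking. Now process the points in increasing order, intersecting $\hat y$ with all the required sets $\Diamond_a\hat z$. ∎

For a pair $W=(v,w)$ in $Y$ put $\mathrm{Sp}(W)=\bigcup_a(\Diamond_a\hat v\mathbin\triangle\Diamond_a\hat w)$. If $v,w\prec y$, then $\hat y$ is contained in $\mathrm{Sp}(W)$ when $y$ splits $W$, and is disjoint from it otherwise.

Call nodes $i,j$ *twins* if $c_*(i,k)=c_*(j,k)$ and $c_*(k,i)=c_*(k,j)$ for all $k$ and $*$. On a shortest path, no two nodes are twins except possibly the two ends.

**Lemma 4.3.** An occurring template has, over every finite $Q$, an array with the following property. If $i$ is incident with an arrow and $x(i,p)=x(j,q)$, then $p=q$ and $i,j$ are twins.

*Proof.* Restrict an array over $Q\cup(Q\pm\varepsilon)$, with $\varepsilon$ small. Suppose there is an arrow between $i$ and $k$. The relations between $x(i,p)$ and $x(k,p')$ are not constant for $p'\in\{p-\varepsilon,p,p+\varepsilon\}$. Those between $x(j,q)$ and $x(k,p')$ are constant if $q\neq p$. So $p=q$. The same three indices, with $k$ arbitrary, show that $i,j$ are twins. ∎

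*Proof of Proposition 4.1.* The 3-generated subalgebras of $\mathcal A$ have bounded size. Any seven pairwise disjoint members of $\mathcal A$ lie in one such subalgebra. We use the arrays of Lemma 4.3.

**(T1).** Suppose shortest paths are arbitrarily long. Deleting an end node, we get arbitrarily long paths $i_k\to\dots\to i_1$ without twins and with no arrow $i_s\to i_t$ for $s\ge t+2$.

Choose $\theta_1\ge\dots\ge\theta_k>0$, with $\theta_t>\theta_{t+1}$ exactly when $i_{t+1}\to i_t$ is ordered. Put
$$W_t=(v_t,w_t)=(x(i_t,-\theta_t),x(i_t,\theta_t)).$$
These $2k$ points are distinct. Both points of $W_{t+1}$ split $W_t$, and no point of a later pair does.

Apply Lemma 4.2, ordering the points by $t$. Put $V=\bigcup_{t\ge2}\hat v_t$ and $V'=\bigcup_{t\ge2}\hat w_t$. Then
$$\hat v_{t+1}=\mathrm{Sp}(W_t)\cap\big(V\setminus(\hat v_2\cup\dots\cup\hat v_t)\big),$$
and similarly for $\hat w_{t+1}$. So the four disjoint sets $\hat v_1,\hat w_1,V,V'$ generate at least $2k$ elements, a contradiction.

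**(T2).** Take a shortest closed walk containing an ordered arrow. Write it as $i_k\to\dots\to i_1\to i_k$, with $i_1\to i_k$ ordered. If $k\ge2$, minimality shows that the nodes include no twins and that there is no arrow $i_s\to i_t$ with $s\ge t+2$. If the walk is a loop, use it twice: put $k=2$ and $i_2=i_1$. Reversing the order if necessary, fix $a\in c_<(i_1,i_k)\setminus c_>(i_1,i_k)$.

Choose intervals $[p_t,q_t]\subset(-\frac12,\frac12)$ for $t=k-1,\dots,1$ as follows.

* If $i_k\to i_{k-1}$ is ordered, take $p_{k-1}<0<q_{k-1}$.
* If it is unordered, take $p_{k-1}=0<q_{k-1}$ when $a\in c_=(i_1,i_k)$, and $p_{k-1}<0=q_{k-1}$ otherwise.
* For $t<k-1$, enlarge $[p_{t+1},q_{t+1}]$ strictly at both ends if $i_{t+1}\to i_t$ is ordered, and keep it unchanged otherwise.

For $r=1,\dots,n$, *round $r$* consists of the pairs
$$W_{r,t}=(x(i_t,r+p_t),x(i_t,r+q_t))$$
at *levels* $t<k$, and the point $u_r=x(i_k,r)$ at level $k$. All these points are distinct, also in the loop case. The points at level $t+1$ of round $r$ split $W_{r,t}$. Points at higher levels, or in other rounds, do not. Writing $W_{r,1}=(v_r,w_r)$, we have
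$$v_rR_au_s\iff s\ge r,\qquad w_rR_au_s\iff s>r.$$

Apply Lemma 4.2, with $y\prec z$ if $y$ has a larger round number, or the same round number and a lower level. Consider seven disjoint sets:

* $U_0,U_1$, the unions of the $\hat u_r$ over even and odd $r$;
* $V_0,V_1$, the corresponding unions of the $\hat v_r$;
* $V'$, the union of all $\hat w_r$;
* $M,M'$, the unions of the $\hat y$ over the first, respectively second, points of the pairs at levels $2,\dots,k-1$.

We show that they generate every $\hat y$, by downward induction on the round $r$. Remove from the seven sets all rounds greater than $r$, which are already generated. If $e$ is the parity of $r$, the remaining sets satisfy
$$\hat w_r=V'\setminus\Diamond_aU_e,\qquad \hat v_r=V_e\setminus\Diamond_aU_{1-e}.$$
Indeed, $w_r$ sees no $u_s$ with $s\le r$, whereas for $s<r$ we have $w_sR_au_r$ and $u_r\prec w_s$. Likewise $v_r$ sees no $u_s$ with $s<r$, whereas for $s\le r-2$ we have $v_sR_au_{r-1}$ and $u_{r-1}\prec v_s$.

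Suppose levels up to $t$ of round $r$ are generated. Intersect $\mathrm{Sp}(W_{r,t})$ with the union of the sets $\hat y$ not yet treated. The result is the union of the sets at level $t+1$ of round $r$. If there are two of them, $M$ and $M'$ separate them.

So seven disjoint sets generate at least $n$ elements, for every $n$. This is a contradiction. ∎

## 5. Tame frames have bounded splitting trees

**Proposition 5.1.** The splitting trees in a tame frame have bounded depth.

The first lemma holds in every frame.

**Lemma 5.2.** For all $n,e$ there is $N$ with the following property. If $Y\subseteq X$ contains a splitting tree of depth $N$, and $E$ has at most $e$ classes, then $Y$ contains an $E$-tree of depth $n$.

*Proof.* Compute ranks in the subframe $Y$. Descend the given tree from its root $u_0$. Put $E_0=E$ and $E_{t+1}=(E_t)_{u_t}$. Name the children of $u_t$ as $u_{t+1},u'_{t+1}$ so that
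$$\mathrm{rk}(u_{t+1},E_{t+1})\le\mathrm{rk}(u'_{t+1},E_{t+1}).$$
Let $r_t=\mathrm{rk}(u_t,E_t)$. It suffices to find $g(n,t)\ge t$, depending only on $n,t,e$, such that $r_s\ge n$ for some $s\in[t,g(n,t)]$ whenever $N\ge g(n,t)$.

Put $g(0,t)=t$. Given $g(n,\cdot)$, let $M=(e2^{|\Omega|t})^2+1$, $t_0=t$ and $t_{j+1}=g(n,t_j+1)$. Put $g(n+1,t)=t_M$.

Suppose $r_p\le n$ throughout $[t,t_M]$. At least $M$ indices $s\in(t,t_M]$ have $r_s\ge n$. Two of them, $s<s'$, satisfy $u_s\,E_t\,u_{s'}$ and $u'_s\,E_t\,u'_{s'}$. All four points have rank at least $n$ relative to every $E_p$ with $p\le s$.

By (1), for $t\le p<s$ the point $u_p$ cannot split an $E_p$-equivalent pair of these points. Induction on $p$ gives $u_s\,E_s\,u_{s'}$ and $u'_s\,E_s\,u'_{s'}$. So $u_{s-1}$ splits neither of these pairs. Nor does it split $(u_{s'},u'_{s'})$, since it is a proper ancestor of their parent. Hence it does not split its own children $(u_s,u'_s)$, a contradiction. ∎

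For the rest of the section, $F$ is tame and $\ell$ is as in (T1).

A *route of length $k\ge1$* from a point $u$ to a pair $W$ is a sequence of pairs $W_1,\dots,W_k=W$ such that $u$ splits $W_1$ and both points of $W_t$ split $W_{t+1}$. Its *points* are $u$ and the points of its pairs.

A *network of order $n$ and span $k$* consists of pairs $P_1,\dots,P_n$ and a *link* $\Lambda(r,s)$ for all $r<s$. The link consists of two routes of length at most $k$ to $P_s$, one from each point of $P_r$. We require:
$$\text{if } r<s<r'<s',\text{ then no point of }\Lambda(r',s')\text{ splits a pair of }\Lambda(r,s).\tag{2}$$

**Lemma 5.3.** For each $k$, networks of span $k$ have bounded order.

*Proof.* Suppose not. By Ramsey's theorem and the pigeonhole principle, there are arbitrarily large networks that are homogeneous in one and the same way, as follows.

* The lengths of the two routes in a link are fixed. So the points of the pairs of $\Lambda(r,s)$ can be listed as $w_i(r,s)$, with $i$ in a fixed finite set $J$ of *positions*.
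* The value $\rho(w_i(r,s),w_j(r',s'))$ depends only on $i,j$ and the order type of $(r,s,r',s')$.

Call this value $f(i,j)$ when $s<r'$, and $g(i,j)$ when $s'<r$. For each $N$, the points
$$x((i,t),q)=w_i\big(q(N+1)+t,\ q(N+1)+t+1\big),\qquad 1\le t\le N,\quad q=0,1,\dots,$$
give an occurring template on $J\times\{1,\dots,N\}$. Between $(i,t)$ and $(j,t')$ it has $c_<=f(i,j)$ and $c_>=g(i,j)$. If $|t-t'|\ge2$, then $c_=$ is one of these two values.

Each $w_i(r,r+1)$ splits a next pair. This is the following pair on its route, unless $i$ is in a last pair. In that case it is the first pair of the route of $\Lambda(r+1,r+2)$ starting at this point. Let $j,j'$ be the positions of the next pair. The corresponding values of $c_=$ differ, while $g(i,j)=g(i,j')$ by (2). So there is an arrow to at least one of the two.

We obtain a map $\pi:J\to J$, independent of $t$ and $N$, with arrows $(i,t)\to(\pi(i),t')$ whenever $t'\le N$. Here $t'=t+1$ if $i$ is in a last pair, and $t'=t$ otherwise.

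Let $Z$ be a cycle of $\pi$. It contains a position in a last pair. So the template restricted to $Z\times\{1,\dots,N\}$ has a walk from $t=1$ to $t=N$ that goes periodically round $Z$.

Suppose $f(i,j)\ne g(i,j)$ for some $i,j\in Z$. For large $N$, the walk visits some $(j,t)$ and later some $(i,t')$. The ordered arrow $(i,t')\to(j,t)$ contradicts (T2).

Otherwise, each arrow of the restricted template changes $t$ by at most one. The ends of the walk are then at distance at least $N-1$, which contradicts (T1). ∎

**Lemma 5.4.** There is $h$ such that no occurring template has nodes $i_1,\dots,i_h$ in which each $i_r$ reaches $i_{r+1}$ but not conversely.

*Proof.* Suppose such sequences are arbitrarily long. For $r<s$ choose a path of length at most $\ell$ from $i_r$ to $i_s$. By Ramsey's theorem we may assume that all these paths contain an ordered arrow, or that none does.

Write $W(i,\theta)=(x(i,-\theta),x(i,\theta))$. Put $P_r=W(i_r,r)$ in the first case and $P_r=W(i_r,1)$ in the second. Along each chosen path take pairs $W(i,\theta)$ leading from $P_r$ to $P_s$, with $\theta$ increasing strictly at ordered arrows and constant at the others. These give links.

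If $s<r'$, there is no arrow from the path for $(r',s')$ to the path for $(r,s)$, since $i_{r'}$ does not reach $i_s$. So (2) holds, contradicting Lemma 5.3. ∎

The next lemma confines a deep tree to a region from which one pair is reached by short routes.

**Lemma 5.5.** For all $d,b\ge1$ there is $d'\ge1$ with the following property. Let $Y\subseteq X$ contain a splitting tree of depth $d'$, and let $S\subseteq X$ have at most $b$ points. Then there are $Y'\subseteq Y$ and a pair $P$ in $Y'$ such that:

* $Y'$ contains a splitting tree of depth $d$;
* every point of $Y'$ has a route to $P$ of length at most $\ell+1$, none of whose pairs is split by a point of $S$.

*Proof.* Let $I$ be the set of binary words of length at most $hd$. There are finitely many templates on $I$. So there is $m\ge2$ such that any of them with an array over $m$ indices occurs in $F$.

If $d'$ is large, Lemma 5.2 lets us choose successively any prescribed number of splitting trees of depth $hd$ in $Y$, so that no point of an earlier tree splits siblings in a later one. By Ramsey's theorem, $m$ of them form an array $x(\eta,q)$, with $\eta\in I$ and $1\le q\le m$, in which $\rho(u,x(\eta,q))$ is independent of $q$ for each $u\in S$. The required $d'$ does not depend on $Y$ or $S$. The template occurs, and it satisfies:

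* (a) $c_=(\eta,\eta0)\ne c_=(\eta,\eta1)$;
* (b) $c_=(\nu,\eta0)=c_=(\nu,\eta1)$ if $\nu$ is a proper prefix of $\eta$;
* (c) $c_<(\nu,\eta0)=c_<(\nu,\eta1)$ for all $\nu$.

By (a) and (c), every non-leaf has an arrow to one of its children.

There is a word $\xi$, of length at most $(h-1)d$, such that every descendant at most $d$ levels below $\xi$ that is reached by $\xi$ also reaches $\xi$. Otherwise, descending from the root would contradict Lemma 5.4. Let $C$ be the strongly connected component of $\xi$. By (T2), $c_<=c_>$ on $C\times C$. Put
$$Y'=\{x(\eta,q):\eta\in C,\ q\in\{1,2\}\},\qquad P=(x(\xi,1),x(\xi,2)).$$

Every $\eta\in C$ has a nonempty walk to $\xi$ inside $C$ of length at most $\ell+1$. For $\eta=\xi$, first follow an arrow to a child. All arrows in $C$ are unordered, so the pairs $(x(\zeta,1),x(\zeta,2))$ along the walk form a route. No point of $S$ splits them.

We build a splitting tree of depth $d$ in $Y'$ with root $x(\xi,1)$. A vertex at depth $e$ will be $x(\eta,q)$, where $\eta\in C$ lies $e$ levels below $\xi$. Its proper ancestors will be points $x(\nu,q')$ with $\nu\in C$ a proper prefix of $\eta$.

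Let $e<d$. By the choice of $\xi$, a child of $\eta$ that receives an arrow from $C$ belongs to $C$. So at least one child is in $C$.

*Both children are in $C$.* Give $x(\eta,q)$ the children $x(\eta0,q)$ and $x(\eta1,q)$. It splits them by (a). Its proper ancestors do not, by (b), (c) and the equality $c_<=c_>$ on $C\times C$.

*One child $\zeta$ is in $C$ and the other, $\zeta'$, is not.* Give $x(\eta,q)$ the children $x(\zeta,1)$ and $x(\zeta,2)$. No node of $C$ has an arrow to $\zeta'$. So $\eta\to\zeta$ is an arrow. It is unordered, and hence $x(\eta,q)$ splits the new children. For a proper prefix $\nu\in C$ of $\eta$,
$$c_=(\nu,\zeta)=c_=(\nu,\zeta')=c_<(\nu,\zeta')=c_<(\nu,\zeta)=c_>(\nu,\zeta).$$
Thus there is no arrow $\nu\to\zeta$, and no proper ancestor splits the new children. ∎

*Proof of Proposition 5.1.* Suppose $X$ contains splitting trees of every depth. We build a network of span $\ell+1$ and arbitrary order $n$, contradicting Lemma 5.3.

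Such a network has at most $b=n^2(2\ell+3)$ points. Put $d_0=1$, and let $d_r$ be the number $d'$ given by Lemma 5.5 for $d_{r-1}$ and $b$. Start with $Y_{n+1}=X$.

For $r=n,\dots,1$, the set $Y_{r+1}$ contains a tree of depth $d_r$. Let $S_r$ be the set of points of the already constructed links $\Lambda(r',s')$, $r<r'<s'$. Apply Lemma 5.5 to $Y_{r+1}$ and $S_r$. It gives $Y_r\subseteq Y_{r+1}$, containing a tree of depth $d_{r-1}$, and a pair $P_r$ in $Y_r$. For each $s>r$, the points of $P_r$ lie in $Y_s$. Let $\Lambda(r,s)$ consist of their routes to $P_s$ supplied at stage $s$.

If $s<r'<s'$, the points of $\Lambda(r',s')$ belong to $S_s$. So (2) holds. ∎

## 6. Proof of Theorem A and Corollary B

(1)⇒(2) is trivial. (2)⇒(4) follows from Propositions 4.1 and 5.1. Proposition 3.1 gives (5)⇒(1). It also gives (4)⇒(1), because $\mathrm{Log}\,F_L\subseteq L$.

(2)⇒(5). If (5) fails, a disjoint union of countably many members of $\mathcal F$ has splitting trees of every depth. It validates $L$, contradicting Propositions 4.1 and 5.1.

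(2)⇒(3). The three-variable canonical model of $L$ is finite. For large $n$, every reachable point is reachable in at most $n$ steps, and each member of $T_n$ holds at no more than one point. Then $\lambda_n$ is true in this model, so $\lambda_n\in L$.

(3)⇒(2). The first conjunct of $\lambda_n$ yields $\Diamond^j\varphi\to\Diamond^{\le n}\varphi\in L$ for all $j$ and $\varphi$. Take a point-generated submodel of the three-variable canonical model. By the second conjunct at its root, satisfying the same member of $T_n$ is a bisimulation on this submodel. So every point of the canonical model is bisimilar to a point of a model of size at most $|T_n|$. There are finitely many such models, so the canonical model is finite. ∎

For Corollary B, condition (3) shows that the union of a chain of non-locally tabular logics is not locally tabular. Zorn's lemma gives the first statement. For the second, take the logic axiomatized by some $\lambda_n\in L$. ∎

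## 7. Extensions of products: proof of Theorem C

Here $|\Omega|=n$. The formulas of $\mathrm{LP}_m$ are Sahlqvist, hence canonical. They correspond to the following condition:

$(*)_m$ Every path $x_0R_{a_1}x_1\cdots R_{a_m}x_m$ has $s<t$ with $a_s=a_t$ and $x_{s-1}R_{a_s}x_t$.

**Necessity.** A locally tabular $L$ is Kripke complete. So if $\mathrm{LP}_m\not\subseteq L$, some $L$-frame has a path violating $(*)_m$. Put $P_a=\{x_{s-1}:a_s=a\}$. Points $x_{s-1}$ with the same label $a_s$ are distinct, so the path has at least $m/n$ points.

The set $P_{a_t}\cap\Diamond_{a_t}\{x_t\}$ contains $x_{t-1}$, and otherwise only points $x_j$ with $j\ge t$. By downward induction, the $n+1$ sets $\{x_m\}$ and $P_a$ generate every $\{x_t\}$. Since $L$ is $(n+1)$-finite, this bounds $m$.

**Lemma 7.1.** A frame whose relations are symmetric and transitive and which satisfies $(*)_m$ is tame.

*Proof.* Consider an occurring template, and suppose $a\in c_<(i,j)$ or $a\in c_>(i,j)$. In an array over $\{1,2,3,4\}$, symmetry and transitivity make $x(i,2),x(i,3),x(j,2),x(j,3)$ mutually $R_a$-related. So $a\in c_*(i,j)$ and $a\in c_*(i,i)$ for every $*$. Thus no arrow is ordered, and every arrow $i\to j$ has a label in $c_=(i,j)\setminus c_<(i,j)$.

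Suppose $i_0\to\dots\to i_m$ is a shortest path, with labels $a_1,\dots,a_m$. Apply $(*)_m$ to the points $x(i_t,q)$ for a fixed $q$. We get $s<t$ with $a=a_s\in c_=(i_{s-1},i_t)$. There is no arrow $i_{s-1}\to i_t$, so $a\in c_<(i_{s-1},i_t)$, and hence $a\in c_<(i_{s-1},i_{s-1})$. Since $a\in c_=(i_{s-1},i_s)$, transitivity gives $a\in c_<(i_{s-1},i_s)$. This contradicts the choice of $a_s$. ∎

**Sufficiency.** Let $\mathrm{LP}_m\subseteq L$, so that $F_L$ satisfies $(*)_m$. In the fusion case, Lemma 7.1 applies to $F_L$, and Proposition 5.1 and Theorem A finish the proof.

For the product case, let $R^*$ be the reflexive transitive closure of $\bigcup_aR_a$. Height and clusters refer to this preorder. We use two known theorems.

* The logic of a class of frames closed under ultraproducts is canonical (Fine, van Benthem, Goldblatt; see [10, Chapter 5]).
* If a frame has finite height and the logic of the class of its clusters, viewed as subframes, is locally tabular, then its own logic is locally tabular ([3]; the polymodal case is proved in the appendix of [1]).

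Up to isomorphism, products of $n$ transitive frames of height at most $h$ are closed under ultraproducts. So $F_L$ validates their logic. In particular, its relations are transitive, $\Diamond^*=\Diamond^{\le n}$ is the modality of $R^*$, and its height is at most $nh$.

Adapting a lemma of [1, Section 6], consider the formula
$$p\wedge\Box^*(p\to\Diamond_aq)\wedge\Box^*(q\to\Diamond^*p)\ \to\ \Diamond^*(q\wedge\Diamond_ap).$$
In one of these products, the antecedent gives a sequence $x_0R_ay_0R^*x_1R_ay_1\cdots$ with $p$ at each $x_j$ and $q$ at each $y_j$. By finite height, $y_jR^*x_j$ for some $j$. These two points differ at most in coordinate $a$, and that factor is transitive, so $y_jR_ax_j$. The formula is therefore valid in the products, and hence in $F_L$.

Evaluating $p,q$ as singletons shows that $xR_ayR^*x$ implies $yR_ax$ in $F_L$. So each $R_a$ is symmetric on each cluster. The disjoint union of the clusters is tame by Lemma 7.1. Its logic is locally tabular by Propositions 5.1 and 3.1. Hence $\mathrm{Log}\,F_L$ is locally tabular, and so is its extension $L$. ∎

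## 8. Two variables do not suffice: proof of Theorem D

The frames below violate (T2). With only four colours, however, starting the refinement process uses up a colour that is needed to keep it going.

### The frames

Put $\phi(b)=4b+4$. Let $C=\phi^{69}(2)$, the 69th iterate, and let $m=3C+3$. Arrange $m$ *stretches* in a cycle. Each stretch consists of 23 consecutive *layers*
$$A_1,B_1,K_1,\ \dots,\ A_7,B_7,K_7,\ K_0,\ G.$$
Write $c+1$ for the layer after $c$. Call $G$ a *gate*, and call the $B$- and $K$-layers *free*.

In the frame $F_n$, each layer consists of $n$ *columns*, numbered $1,\dots,n$. Each column has two points: a *real* point and a *copy*. The *body* of a stretch is the union of its layers other than $A_1$. Define the *mask* $M(c)$ by:

* $M(A_r)=K_r$ of the same stretch;
* $M(G)$ is the body of the next stretch;
* $M(c)=\varnothing$ if $c$ is free.

Put $xNy$ iff $y$ is real, say in layer $c$ and column $q$, and one of the following holds:

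* $x\in M(c)$;
* $c$ is an $A$-layer, and $x$ is in layer $c+1$ in a column $q'>q$;
* $c$ is not an $A$-layer, and $x$ is in layer $c+1$ in column $q$.

The accessibility relation is the **complement** of $N$. Let $L=\mathrm{Log}\{F_n:n\ge1\}$.

The real points form arrays for one template, whose nodes are the layers. It occurs in the disjoint union of the $F_n$. Its arrows $c+1\to c$ form a cycle, and those with $c$ an $A$-layer are ordered. By Proposition 4.1, $L$ is not 3-finite.

A two-variable valuation is a colouring with four colours. To prove 2-finiteness, it suffices to bound the number of bisimilarity classes independently of $n$ and the colouring. Fix both.

### Tokens

For $Z\ne\varnothing$ put $N(Z)=\{x:xNy\text{ for all }y\in Z\}$. This is the complement of $\Diamond Z$. Call $Z$ a *token* if $N(Z)\ne\varnothing$.

Inspection of $N$ gives the following facts. A token consists of real points and has at most one point in the free layers. It is contained in the union of one gate and at most two non-gate layers of the next stretch. If it meets two non-gate layers, they are $A_r$ and $B_r$. Its *top* is the last of these layers that it meets.

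If $Z$ has top $c$, then $N(Z)=N(Z\cap c)$. This set is the union of $M(c)$ and some columns of layer $c+1$:

* a final segment, possibly empty, if $c$ is an $A$-layer;
* one column, if $c$ is free;
* at most one column, if $c$ is a gate.

Let $\mathcal P_0$ be the one-class partition. A *$t$-cell* is a class of points that belong to the same sets $N(Z)$, for tokens $Z\in\mathcal P_t$. Cells are unions of columns. Let $\mathcal P_{t+1}$ consist of the nonempty intersections of $t$-cells with colour classes. This is the usual refinement process, and it stabilizes at the bisimilarity partition $\mathcal P_\infty$.

Let $k_c(t)$ count the tokens in $\mathcal P_t$ with top $c$. Layer $c+1$ meets at most $k_c(t)+1$ of the $t$-cells, and hence at most $\phi(k_c(t))$ classes of $\mathcal P_{t+1}$. In particular,
$$k_{c+1}(t+1)\le\phi(k_c(t)).\tag{3}$$
If some $k_c(\infty)<12(C+8)$, going round the cycle bounds $|\mathcal P_\infty|$ by an absolute constant. So it suffices to refute the assumption
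$$k_c(\infty)\ge12(C+8)\quad\text{for every }c.\tag{4}$$

A point of a token in $\mathcal P_\infty$ differs in colour from its copy. By (4), each $K$-layer therefore has two distinct *bulk colours* $\gamma,\delta$, such that at least $C+8$ of its columns have a real point of colour $\gamma$ and a copy of colour $\delta$.

Call a set *broad* if it contains all but at most $C+6$ columns of some $K$-layer. Its intersections with the two bulk colours of that layer are not tokens: one contains two points of a free layer, and the other contains a copy.

Call a stretch *poor* if its body uses at most two colours, possibly after deleting the points of one monochromatic token. These two colours are then the bulk colours of all its $K$-layers.

### Step 1: all but at most three stretches are poor

If no colour class is a token, then $\mathcal P_\infty=\mathcal P_1$, contrary to (4). If two colour classes $Z,Z'$ are tokens, then every stretch missing $Z$ is poor, and $Z$ meets at most two stretches.

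So suppose exactly one colour class $Z_1$ is a token. Number the stretches $1,\dots,m$, with the top $c_1$ of $Z_1$ in stretch 1, and order the layers accordingly. The set $Z_1$ may also meet the gate of stretch $m$. We maintain the following statement, which is true for $t=1$.

> For each $i\le t$, the tokens of $\mathcal P_i$ are exactly $Z_1,\dots,Z_i$. Their tops $c_1<\dots<c_t$ lie in stretches $1,\dots,m-1$. For $i<t$, the token $Z_{i+1}$ is the intersection of $N(Z_i)$ with a colour class.

For $i<t$, the set $N(Z_i)$ misses $Z_1$, so $N(Z_i)\setminus Z_{i+1}$ uses at most two colours. The sequence of tops can leave a stretch only through its gate. Hence, if $c_t$ is in stretch $j$, then stretches $2,\dots,j$ are poor. If $j=m-1$, we are done.

Let $j\le m-2$ and $D=N(Z_t)$. This set lies after $c_t$ and before stretch $m$, so it misses $Z_1,\dots,Z_t$. For $i<t$, it meets $N(Z_i)$ in only two cases:

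* $c_i$ is the gate preceding stretch $j$, and $c_t$ is not a gate;
* $(c_i,c_t)=(A_r,B_r)$ in stretch $j$.

In both cases $D\subseteq N(Z_i)$. So $D$ lies in one $(t-1)$-cell $H$. The $t$-cells are obtained by replacing $H$ with $D$ and $H\setminus D$. The old tokens remain classes, and any new token is the intersection of $D$ or $H\setminus D$ with a colour class.

The set $D$ yields at most one token. Indeed, either it is a single column, or it is broad and misses the colour of $Z_1$.

Suppose $H\subseteq N(Z_i)$ for some $i<t$. If $(c_{t-1},c_t)=(A_r,B_r)$, then $H\setminus D$ contains all but one column of $K_r$. Otherwise it contains all but at most one column of $K_0$ in stretch $j$. So it is broad, with bulk colours equal to the two colours of $N(Z_i)\setminus Z_{i+1}$. It therefore yields no new token.

Suppose instead that $H$ lies in no such $N(Z_i)$. Then $H\setminus D$ is the complement of $\bigcup_{i\le t}N(Z_i)$, and it contains stretches $j+2,\dots,m-1$. If it yields a new token $Z'$, then it uses at most two colours outside $Z_1\cup Z'$. All those stretches are then poor. Only stretches $1$, $j+1$ and $m$ can fail to be poor, and we are done.

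In the remaining case, only $D$ can yield a new token. It must yield one, since otherwise the process stops with at most one token per top, contrary to (4). The statement then holds for $t+1$. Since the tops increase, the argument terminates, and Step 1 follows.

### Step 2: poor stretches lose tokens

Fix a poor stretch. Call a point of its body *exceptional* if it has neither bulk colour. The exceptional points are real, have one colour, meet at most two layers, and include at most one point of any free layer. Put $e_c=1$ if layer $c$ contains an exceptional point, and $e_c=0$ otherwise.

Assume $k_c(t)\le C+6$ for all layers $c$ of the frame. We claim that, for $c+1$ in this stretch,
$$k_{c+1}(t+1)\le\begin{cases}k_c(t)+4,&c\text{ a gate},\\ k_c(t)+e_{c+1},&c\text{ free},\\ \max(k_c(t)-1,0)+e_{c+1},&c\text{ an }A\text{-layer}.\end{cases}\tag{5}$$

Let $c$ be a gate or a free layer. The tokens with top $c$ single out at most $k_c(t)$ columns of layer $c+1$. Each such column accounts for at most one token with top $c+1$. The rest of the layer lies in one cell. This proves the first case.

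If $c$ is free, this remaining cell is broad. When $c+1$ is a $K$-layer, this is clear. Otherwise its points lie in exactly those $N(Z)$ whose top is the preceding gate, as do all but at most $C+6$ columns of $K_0$. So only the exceptional colour can give a further token with top $c+1$. This proves the second case.

Let $c=A_r$, and consider the sets $N(Z)$ with top $c$. The points of $B_r$ in none of them share a cell with all but at most $C+6$ columns of $K_0$. The points in all of them share a cell with all but at most $C+6$ columns of $K_r$. These cells yield no token of a bulk colour.

At most $\max(k_c(t)-1,0)$ other cells meet $B_r$. Each contains a copy of a bulk colour, so it yields at most one token of a bulk colour. Finally, $B_r$ has at most one exceptional point. This proves (5).

### Step 3: the contradiction

A poor stretch has seven $A$-layers, and $\sum e_c\le2$. Iterating the right sides of (5) therefore turns a bound $b$ at the preceding gate into a bound of at most
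$$\max(b+4-7,0)+2=\max(b-1,2)$$
at its own gate. All intermediate values are at most $b+6$.

By Step 1 and the choice of $m$, there is a run of $C$ consecutive poor stretches. Assign $b_c=2$ to the last gate of this run, and go round the cycle. Use the right side of (3) in non-poor stretches and that of (5) in poor ones. At the gate of a poor stretch, raise the value to $\max(b-1,2)$ if it is smaller, where $b$ is the value at the preceding gate.

At most 69 layers lie in non-poor stretches, so all gate values are at most $C$. The run brings the value back to 2. Hence the assignment is consistent, and $b_c\le C+6$ for all $c$.

There are no tokens in $\mathcal P_0$. By induction on $t$, inequalities (3) and (5) give $k_c(t)\le b_c$ for all $c$ and $t$. This contradicts (4). So $L$ is 2-finite. ∎
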